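# Exact counting of level crossings in the entanglement spectrum in one dimension: a Sturm theorem below the factorization point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the scaling transition of the entanglement spectrum at the factorizing field $h_f$ of the $XY$ chain is exact for every block length $\ell$ and every anisotropy $0<\gamma<1$. The Schmidt gap vanishes at precisely $\ell$ values of the field. These zeros are simple, lie in $(-h_f,h_f)$, and interlace for consecutive $\ell$. For $|h|\ge h_f$, the Rényi entropies of integer order $\alpha\ge2$ and of infinite order are nondecreasing and concave in $\ell$. We obtain the amplitude and phase of the oscillations and a Bessel scaling function at $h_f$. The order parameter of Giampaolo *et al.* is positive below $h_f$ outside a discrete set of fields, but it can vanish below $h_f$. For non-integrable $XYZ$ rings near the Ising limit, the crossings converge to the zeros of the Legendre polynomials.

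## I. Introduction

The entanglement spectrum of a block of the $XY$ chain is well understood in two limits. In the gapped phases it is known for infinitely long blocks [1]. On the gapless $XX$ line, the oscillating corrections to the Rényi entropies are known asymptotically [2].

Giampaolo, Montangero, Dell'Anno, De Siena and Illuminati [3] studied finite blocks. They observed that the Schmidt gap and the higher Rényi entropies oscillate below the factorizing field, with a frequency set by $h/h_f$, and are monotonic above it. They proposed an order parameter $\Gamma$ for this transition, and found similar behavior in $XYZ$ chains for $\ell\le4$. These conclusions were inferred from computed spectra.

The closest analytical results concern related quantities. Ivanov and Abanov [4], building on Barouch and McCoy [5], found the asymptotic decay rate and the wave number $\arccos(h/h_f)$ of the parity string. Jones and Verresen [6] obtained finite-block spectra for rational symbols, which in the anisotropic $XY$ chain means the factorization line itself. Crossings of the lowest *energy* levels of open chains have also been counted [7]. That count does not transfer to the entanglement spectrum, which is governed by a full Toeplitz matrix with transcendental entries.

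Here we determine the crossing pattern at all block lengths. To our knowledge, neither the exact count nor the monotonicity above $h_f$ has been proved before.

Section II treats the Rényi entropies above factorization. Section III proves the counting theorem, our main result. Section IV derives the oscillations and examines $\Gamma$. Section V treats non-integrable models, and Section VI lists what remains open.

## II. Scaling of the Rényi entropies above factorization

Consider

$$H=-\sum_i\Big[\tfrac{1+\gamma}{2}\sigma^x_i\sigma^x_{i+1}+\tfrac{1-\gamma}{2}\sigma^y_i\sigma^y_{i+1}+h\sigma^z_i\Big],\qquad 0<\gamma<1 .$$

A rotation of every second spin gives the signs of Ref. [3]. The state is the thermodynamic limit of the even-parity ground states on rings. Put

$$h_f=\sqrt{1-\gamma^2},\qquad x=h/h_f,\qquad r=\sqrt{(1-\gamma)/(1+\gamma)},$$
$$A(z)=1-2xrz+r^2z^2,\qquad B(z)=z^2A(1/z).$$

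For $z=e^{i\theta}$ define

$$g(z)=\sum_k g_kz^k=\frac{\cos\theta-h+i\gamma\sin\theta}{|\cos\theta-h+i\gamma\sin\theta|},\qquad g^2=\frac BA .$$

Let $\nu_1\le\dots\le\nu_\ell\le1$ be the singular values of the real matrix $T_\ell=(g_{j-k})_{0\le j,k<\ell}$. We use the standard free-fermion results [5,8]. The block state $\rho_\ell$ is Gaussian, with eigenvalues $\prod_j(1\pm\nu_j)/2$, and

$$\Pi_\ell:=\langle\sigma^z_1\cdots\sigma^z_\ell\rangle=\det(-T_\ell),$$
$$|\langle\sigma^x_0\sigma^x_\ell\rangle|=|\det(g_{j-k+1})|,\qquad |\langle\sigma^y_0\sigma^y_\ell\rangle|=|\det(g_{j-k-1})| .\tag{1}$$

We set $\Pi_0=1$. Let $\Delta_\ell$ be the largest eigenvalue of $\rho_\ell$ with even block parity minus the largest with odd block parity:

$$\Delta_\ell=\operatorname{sgn}(\Pi_\ell)\,\nu_1\prod_{j\ge2}\frac{1+\nu_j}{2}.\tag{2}$$

The Schmidt gap is $|\Delta_\ell|$. Reversing $h$ preserves the spectrum and multiplies $\Pi_\ell$ by $(-1)^\ell$. At $h=h_f$ we have $g=(z-r)/(1-rz)$ and $\Pi_\ell=\Delta_\ell=r^\ell$.

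Write $S_\alpha(\ell)=(1-\alpha)^{-1}\ln\operatorname{Tr}\rho_\ell^\alpha$.

**Theorem 1.** *For $h\ge h_f$, one has $\Pi_\ell\ge r^\ell$ for all $\ell$. Moreover, $S_\alpha(\ell)$ is nondecreasing and concave in $\ell$ for $\alpha=2,3,\dots,\infty$.*

Casini [9] used reflection positivity to obtain inequalities for integer Rényi entropies. We establish the positivity needed here, for reflections through both bonds and sites.

*Proof.* By continuity assume $h>h_f$ and $h\ne1$. Then $B$ has roots $0<b_1<b_2$, and $g$ continues to the unit disc cut along $I=[b_1,\min(b_2,1/b_2)]$. It is negative on $[-1,b_1)$, so $g(0)=-r$ and $g(y\pm i0)=\pm i|g|$ on $I$. Using $g(1/z)=1/g(z)$ and collapsing contours, we get for $k\ge0$

$$g_k=\int_I\frac{y^k\,dy}{\pi y|g|}-\frac{\delta_{k0}}r,\qquad -g_{-k}=\int_I\frac{y^k|g|\,dy}{\pi y}+r\delta_{k0}.\tag{3}$$

Fix $t>0$ and define the symmetric matrices $\Psi_k=\operatorname{diag}(g_k,-g_{-k})+t\sigma^x\delta_{k0}$. Then

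$$F_\ell:=\det(t^2+T_\ell^TT_\ell)=|\det(\Psi_{j-k})_{0\le j,k<\ell}|,$$

and $\Psi_{-k}=\epsilon\Psi_k\epsilon$ with $\epsilon=i\sigma^y$.

By (3), there is a positive diagonal matrix measure whose moments $m_k$ satisfy

$$\Psi_k=m_k\quad(k\ge1),\qquad \Psi_0-m_0=\begin{pmatrix}-1/r&t\\t&r\end{pmatrix}.$$

The matrix $m_0^{-1}-\Psi_0^{-1}=m_0^{-1}(\Psi_0-m_0)\Psi_0^{-1}$ has positive determinant. Its first entry is positive because $g_0<0$, so it is positive definite. The moment matrix $(m_{j+k})_{j,k\ge0}$ has a positive semidefinite Schur complement with respect to $m_0$. Hence both

$$(\Psi_{j+k-1})_{j,k\ge1}\qquad\text{and}\qquad(\Psi_{j+k}-\Psi_j\Psi_0^{-1}\Psi_k)_{j,k\ge1}\tag{4}$$

are positive semidefinite.

Now split the block into $n$ sites on the right and $m$ on the left. Do this either at a bond or at a central site, which is eliminated by a Schur complement. Number both parts outwards and conjugate the left part by $\epsilon$. In either case the resulting matrix has the form

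$$\begin{pmatrix}M_n&C_n^TC_m\epsilon\\ C_m^TC_n\epsilon&-M_m\end{pmatrix},\qquad M_n^T=\epsilon M_n\epsilon .$$

Here $C^TC$ factorizes a finite section of the relevant matrix in (4), and $C_n$ consists of the first $n$ block columns of $C$.

The determinant is $\det M_n\det M_m\det(1+N_nN_m)$, where $N_n=C_n\epsilon M_n^{-1}C_n^T$ is real symmetric. The Cauchy–Binet formula and the Cauchy–Schwarz inequality give

$$\det(1+N_nN_m)^2\le\det(1+N_n^2)\det(1+N_m^2).$$

Thus $F_{m+n}^2\le F_{2m}F_{2n}$ and $F_{m+n+1}^2\le F_{2m+1}F_{2n+1}$. Taking $n=m+1$ shows that $F_\ell$ is log-convex.

In particular $F_\ell\ge F_1^\ell$. Letting $t\to0$ gives $|\Pi_\ell|\ge|g_0|^\ell\ge r^\ell$, and continuity from $h_f$ fixes the sign.

The sequence $f_\ell(t)=F_\ell/(1+t^2)^\ell$ is log-convex and at most one, hence nonincreasing. For integer $\alpha\ge2$, factorizing the polynomial $(1+\nu)^\alpha+(1-\nu)^\alpha$ yields

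$$\operatorname{Tr}\rho_\ell^\alpha=\prod_{k=1}^{\lfloor\alpha/2\rfloor}f_\ell\Big(\tan\frac{(2k-1)\pi}{2\alpha}\Big).$$

This proves the claim for integer $\alpha$. The case $\alpha=\infty$ follows as a limit. ∎

## III. Crossings of the entanglement spectrum

**Theorem 2.** *For every $\ell\ge1$ and $0<\gamma<1$, the function $h\mapsto\Delta_\ell$ has exactly $\ell$ real zeros $h_{\ell,1}<\dots<h_{\ell,\ell}$. They are simple, lie in $(-h_f,h_f)$, and satisfy*

$$h_{\ell+1,j}<h_{\ell,j}<h_{\ell+1,j+1}.$$

By Theorem 1 it suffices to work in the half-disc $h^2+\gamma^2<1$, $\gamma>0$. There $x=\cos\varphi$ with $0<\varphi<\pi$, and $B$ has the simple roots $a=re^{i\varphi}$ and $\bar a$. On the annulus $r<|z|<1/r$ we have $g=\sqrt B/\sqrt A$, with $\sqrt{A(0)}=1$ and $\sqrt B=z\sqrt{A(1/z)}$.

We write $X=z\partial_z$ and $\tilde f(z)=f(1/z)$. Norms and scalar products are averages over the unit circle.

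We first prove a sign rule for null vectors of $T_\ell$, which bounds the number of zeros from above. We then follow $\ell$ curves of zeros from the Ising point and show that they never turn back.

### A. A sign rule

Identify a nonzero real null vector of $T_\ell$ with $v(z)=\sum_{k=0}^{\ell-1}v_kz^k$. Then $w=gv=w_++w_-$, where $w_+$ contains only powers $\ge\ell$ and $w_-$ only negative powers. These parts are analytic for $|z|<1/r$ and $|z|>r$, respectively. Put

$$y_\pm=\sqrt A\,w_\pm,\qquad y=y_++y_-=\sqrt B\,v.$$

For $D=1$ or $D=X$, consider

$$L_D:=\tilde y_+Dy_+-\tilde y_-Dy_-=\tilde y\,Dy_+-\tilde y_-Dy=\tilde y_+Dy-\tilde y\,Dy_- .\tag{5}$$

We have $\tilde y=z^{-1}\sqrt A\,\tilde v$ and $\tilde y_-=z^{-1}\sqrt B\,\tilde w_-$, and $\sqrt B\,Dy$ is a polynomial. The middle expression is therefore analytic for $|z|<1/r$. Likewise, $\sqrt A\,Dy_-$ is analytic for $|z|>r$ and is $O(z)$, so the last expression is analytic there and bounded at infinity.

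Hence $L_D$ is constant. Evaluating it at $z=0$ gives

$$L_1=p_+-p_-,\qquad L_X=\ell p_+,\qquad p_+:=v_{\ell-1}w_\ell,\quad p_-:=r^2v_0w_{-1}.\tag{6}$$

**Lemma 1.** *Every such null vector satisfies $p_+>p_->0$, and the kernel is one-dimensional.*

*Proof.* Since $y_+$ contains only powers $\ge\ell$, we have $\langle y_+,Xy_+\rangle\ge\ell\|y_+\|^2$.

Write $y_-=u/g$, where $u=\sqrt B\,w_-$ contains only powers $\le0$. On the circle $Xg/g>0$, because $B/A$ is a Blaschke product. Therefore

$$\langle y_-,Xy_-\rangle=\langle u,Xu\rangle-\langle u,(Xg/g)u\rangle\le0 .$$

Averaging (5) over the circle gives $p_+\ge\|y_+\|^2$ for $D=X$, and then $p_-\ge\|y_-\|^2$ for $D=1$.

Neither norm vanishes. If $w_-=0$, the two sides of $Bv^2=Aw_+^2$ vanish at $a$ to orders of different parity. If $w_+=0$, the same contradiction arises at $1/a$.

Thus $v_0\neq0$ for every null vector, so the kernel is one-dimensional. Transposing a Toeplitz matrix amounts to reversing both indices. The cofactors of $T_\ell$ are therefore

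$$\operatorname{cof}_{jk}=\kappa\,v_{\ell-1-j}v_k,\qquad\kappa\ne0.\tag{7}$$

Expanding each determinant in (1) along the row absent from $T_\ell$ gives

$$|\langle\sigma_0^x\sigma_\ell^x\rangle|=|\kappa|\,p_+,\qquad|\langle\sigma_0^y\sigma_\ell^y\rangle|=|\kappa|\,p_-/r^2 .$$

In the $\sigma^z$ basis, the finite-ring ground state is nonnegative by the Perron–Frobenius theorem. The operators $\sigma_0^x\sigma_\ell^x\pm\sigma_0^y\sigma_\ell^y$ have nonnegative entries in that basis. Hence $p_-\le r^2p_+<p_+$. ∎

### B. An upper bound

The vector field $V=(1-h^2)\partial_h-h\gamma\partial_\gamma$ has orbits $\gamma=\gamma_0\sqrt{1-h^2}$, $0<\gamma_0<1$, which fill the half-disc. These are the ellipses of constant limiting entropy, generated by Möbius transformations [10].

Differentiating $\cot\arg g=(\cos\theta-h)/(\gamma\sin\theta)$ gives $Vg=\frac12(z^2-1)\partial_zg$. At a zero of $\Pi_\ell$, Eq. (7) and integration by parts yield

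$$V\det T_\ell=\kappa\oint\frac{v^2\,Vg}{z^{\ell}}\frac{dz}{2\pi i}=-\frac\kappa2\oint\frac{w}{z^{\ell}}\Big[2(z^2-1)v'+\Big((2-\ell)z+\frac\ell z\Big)v\Big]\frac{dz}{2\pi i}.$$

Only the extreme terms $\ell v_0/z$ and $\ell v_{\ell-1}z^\ell$ of the bracket contribute. Since $\det T_{\ell-1}=\kappa v_0v_{\ell-1}\ne0$,

$$V\Pi_\ell=\frac\ell2\Big(\frac{w_\ell}{v_{\ell-1}}+\frac{w_{-1}}{v_0}\Big)\Pi_{\ell-1}\qquad\text{when }\Pi_\ell=0.\tag{8}$$

Both ratios are positive by Lemma 1. The zero set of $\Pi_\ell$ is therefore a smooth one-dimensional manifold, disjoint from that of $\Pi_{\ell-1}$.

Along an orbit, $\Pi_{\ell-1}$ changes sign between consecutive zeros of $\Pi_\ell$. By induction, *each orbit contains at most $\ell$ zeros of $\Pi_\ell$*.

### C. Motion along a curve of zeros

Let $\delta$ denote differentiation by arclength along a curve of zeros. Lemma 1 allows us to normalize $v$ smoothly so that $L_1=1$.

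The argument following (5) also applies to $D=\delta$, so $L_\delta$ is constant in $z$. Since $L_\delta+\tilde L_\delta=\delta L_1=0$, it vanishes.

We next use Wronskians, as in the isomonodromic theory of Toeplitz determinants [11]. For $D=X,\delta$ put

$$\Omega_D=y_+Dy_--y_-Dy_+=y_+Dy-y\,Dy_+=y\,Dy_--y_-Dy,$$
$$Q=z^{-\ell}\sqrt{AB}\;\Omega_X,\qquad R=z^{-\ell}\sqrt{AB}\;\Omega_\delta .$$

The second form of $\Omega_D$ shows that $Q$ and $R$ are analytic for $|z|<1/r$. The third shows that they are analytic for $|z|>r$ and are $O(z^2)$. They are thus real polynomials of degree at most two, with coefficients $Q_k$ and $R_k$. In particular,

$$Q_0=-\ell r^2v_0w_\ell,\qquad Q_2=-\ell r^2v_{\ell-1}w_{-1},\qquad b:=Q_2/Q_0>0.\tag{9}$$

At $z=a$, only the term in which $D$ acts on $\sqrt B$ survives. At $z=1/a$, only the term in which it acts on $\sqrt A$ survives. Consequently

$$R(a)=-\frac{\delta a}{a}Q(a),\qquad R(1/a)=\frac{\delta a}{a}Q(1/a).\tag{10}$$

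Direct expansion, using $L_1=1$, gives

$$\delta\Omega_X-X\Omega_\delta=2(\delta y_+Xy_--\delta y_-Xy_+)=2(L_\delta\Omega_X-L_X\Omega_\delta).$$

Set $\Lambda=2L_X-\ell=\ell(p_++p_-)>0$. The last identity becomes

$$\delta Q-Q\,\frac{\delta(AB)}{2AB}=XR-\Lambda R-R\,\frac{X(AB)}{2AB}.$$

Its values at $0$, at $\infty$, and at $\zeta=\pm1$ give

$$\delta\ln b=\Lambda\Big(\frac{R_0}{Q_0}-\frac{R_2}{Q_2}\Big),\qquad \delta Q(\zeta)=R_2-R_0-\Lambda R(\zeta)\ \text{ if }Q(\zeta)=0.\tag{11}$$

Call $Q$ *stable* if it has no zero in $|z|\le1$. This is equivalent to $b<1$ together with $Q(\pm1)/Q_0>0$.

**Lemma 2.** *If $Q$ is stable, then $\delta r\ne0$. Stability persists along the curve in the direction of increasing $r$.*

*Proof.* Suppose $\delta r=0$, so that $\delta a/a=i\omega$ with $\omega\ne0$ real. By (10) and its complex conjugate,

$$R+i\omega Q=C(z-a)(1-\bar az)$$

for some constant $C$. Taking imaginary parts at $z=\pm1$ gives $\omega Q(\pm1)=\pm|1\mp a|^2\operatorname{Im}C$. Thus $Q(1)Q(-1)\le0$, and $Q$ is not stable.

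Now consider a first point where stability fails. There $\delta r\ge0$, and $Q$ has a zero $\zeta$ on the unit circle and none inside it. The polynomial $z^2(R\tilde Q+\tilde RQ)$ has degree at most four. It vanishes at $\zeta$ and, by (10), at $a,\bar a,1/a,1/\bar a$. It is therefore zero. This determines $R$ up to a real factor $k$, and there are two cases.

*Case $b=1$.* Here $Q=Q_0(1-\zeta z)(1-\bar\zeta z)$ and $R=-kQ_0(1-z^2)$. Equations (10) and (11) give

$$\frac{\delta a}a=\frac k2\Big(\frac{1+\zeta a}{1-\zeta a}+\frac{1+\bar\zeta a}{1-\bar\zeta a}\Big),\qquad\delta\ln b=-2\Lambda k.$$

*Case $b<1$.* Here $\zeta=\pm1$, $Q=Q_0(1-\zeta z)(1-b\zeta z)$ and $R=-kQ_0(1+\zeta z)(1-b\zeta z)$. Then

$$\frac{\delta a}a=k\,\frac{1+\zeta a}{1-\zeta a},\qquad\frac{\delta Q(\zeta)}{Q_0}=k\,[1+b+2\Lambda(1-b)].$$

In both cases $\delta r/r=\operatorname{Re}(\delta a/a)$ is a positive multiple of $k$. Since $\delta a\ne0$, we conclude that $k>0$.

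In the first case $b$ is then strictly decreasing, so it cannot have reached one from below. In the second, $Q(\zeta)/Q_0$ is strictly increasing, so it cannot have reached zero from above. ∎

### D. The Ising limit and the proof of Theorem 2

Let $P_k=P_k(x)$ be the Legendre polynomials, so that $A^{-1/2}=\sum_k r^kP_kz^k$. Define

$$v^0=\sum_{k<\ell}r^kP_kz^{\ell-1-k},\qquad \tau=\sum_{k\ge\ell}r^kP_kz^{\ell-1-k}.$$

Then

$$gv^0=z^\ell/\sqrt A-g\tau.\tag{12}$$

Fix $\ell$ and let $r\to0$. Since $g=z+O(r)$, the matrix $T_\ell$ is a shift up to $O(r)$. Also $T_\ell v^0=-r^\ell P_\ell e_0+O(r^{\ell+1})$, where $e_0$ is the first basis vector. Replacing the last column of $T_\ell$ by $T_\ell v^0$ gives

$$\Pi_\ell=r^\ell[P_\ell(x)+O(r)].$$

The bracket is analytic in $(r,x)$. For small $r$ it has $\ell$ simple zeros, each within $O(r)$ of a zero of $P_\ell$.

At these zeros $\tau=O(r^{\ell+1})$, and the monic null vector is $v=v^0+O(r^{\ell+1})$. By (12), uniformly near the unit circle,

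$$w_+=z^\ell+O(r),\qquad w_-=w_{-1}/z+O(r^{\ell+2}),\qquad w_{-1}=O(r^{\ell+1}).$$

Hence $Q=-(\ell+1)w_{-1}+O(r^{\ell+2})$, so $Q_1$ and $Q_2$ are $O(r^{\ell+2})$. On the other hand, (9) gives $Q_0=-\ell r^{\ell+1}[P_{\ell-1}+O(r)]$. Consecutive Legendre polynomials have no common zero. Thus $Q$ is stable for small $r$, whatever the normalization of $v$.

By Lemma 2, $r$ increases strictly along each of these $\ell$ curves. They cannot end inside the half-disc, and they cannot reach $|h|=h_f$, where $|\Pi_\ell|=r^\ell$. They are therefore disjoint graphs over the whole interval $0<\gamma<1$. On them $\partial_h\Pi_\ell\ne0$, because the gradient and $\delta r$ are both nonzero.

It remains to exclude other zeros. By dominated convergence, $|\Pi_\ell|\to1$ as $(h,\gamma)\to(\pm1,0)$, so the curves stay away from these two corners. Along each curve, $\gamma/\sqrt{1-h^2}$ therefore runs from $1$ to $0$. Every orbit of $V$ meets all $\ell$ curves, and by Section III B it contains no further zero.

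The curves for $\ell$ and $\ell+1$ never meet. They interlace for small $r$, as the Legendre zeros do, and hence for all $r$. Finally, $\nu_2>0$ at each zero, so (2) transfers these conclusions from $\Pi_\ell$ to $\Delta_\ell$. ∎

## IV. Universal oscillations and the order parameter of entanglement

For $|h|\le h_f$ define

$$I_\ell=\sum_{k\ge0}r^{\ell+2k}P_{\ell+k}(x)P_k(x),\qquad\mu_\ell=I_\ell/I_0 .$$

**Theorem 3.** *Fix $r<s<1$. Uniformly in $|x|\le1$,*

$$S_\infty(\ell)=S_\infty(\infty)-|\mu_\ell|+O(s^{2\ell}),\qquad \Delta_\ell=2e^{-S_\infty(\infty)}\mu_\ell+O(s^{2\ell}).\tag{13}$$

*For sufficiently small $r$ one may take $s=3r$, with constants independent of $r$ and of $\ell\ge1$.*

The saturation value $S_\infty(\infty)$ is known in closed form [1].

*Proof.* Choose $r<s_1<s$. Cauchy's estimate gives $|g_k|\le Cs_1^{|k-1|}$, with $C=(s_1+r)/(s_1-r)$.

Let $U$ reverse the sites of the block, and put $H_\pm=(g_{\pm(1+j+k)})_{j\ge0,\,0\le k<\ell}$. Since $|g|=1$,

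$$1-T_\ell^TT_\ell=H_-^TH_-+UH_+^TH_+U.$$

The nonzero numbers $1-\nu_j^2$ are therefore the nonzero eigenvalues of

$$K_\ell=\begin{pmatrix}H_-H_-^T&H_-UH_+^T\\H_+UH_-^T&H_+H_+^T\end{pmatrix}.$$

In trace norm, the diagonal blocks converge with error $O(s_1^{2\ell})$, and the off-diagonal blocks are $O(\ell s_1^{\ell})$.

A semi-infinite Toeplitz operator with a continuous nonvanishing symbol of winding number one is injective and has a one-dimensional cokernel [12]. Hence $1$ is a simple isolated eigenvalue of the block-diagonal limit $K_\infty$. By compactness in $x$, $\nu_2$ is uniformly bounded away from zero for large $\ell$.

Let $\phi(u)=-\ln[(1+\sqrt{1-u})/2]$ near the rest of the spectrum, and $\phi=0$ near $1$. In the resolvent expansion of $\operatorname{Tr}\phi(K_\ell)$, the off-diagonal blocks contribute nothing at first order. Thus

$$-\sum_{j\ge2}\ln\frac{1+\nu_j}2=\operatorname{Tr}\phi(K_\infty)+O(s^{2\ell}).\tag{14}$$

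The limit is continuous in $x$ and vanishes at $x=1$.

Next, $UT_\ell$ is symmetric, and $Uv^0$ is the truncation of $A^{-1/2}$ to degrees below $\ell$. From (12) we obtain $\|T_\ell v^0\|=O(r^\ell)$, $\|v^0\|^2=I_0+O(r^{2\ell})$, and

$$\langle v^0,UT_\ell v^0\rangle=-\langle A^{-1/2},g\tau\rangle+O(r^{2\ell})=-I_\ell+O(r^{2\ell}).$$

By the bound on $\nu_2$, the vector $v^0$ lies within $O(r^\ell)$ of the eigenspace of the eigenvalue of $UT_\ell$ nearest zero. That eigenvalue is therefore $-\mu_\ell+O(r^{2\ell})$.

The product of the other eigenvalues has constant sign on $|x|\le1$. Fixing this sign at $x=1$ gives $\operatorname{sgn}(\Pi_\ell)\nu_1=\mu_\ell+O(r^{2\ell})$. Together with (2) and (14), this proves (13).

For small $r$ take $s_1=2r$. Then $C=3$, and every $K_\ell$ is close to the same rank-one projector, so all estimates are uniform. ∎

**Oscillations.** From now on choose $s^2<r$. We use Laplace's formula [13],

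$$P_n(\cos\varphi)=\sqrt{\frac2{\pi n\sin\varphi}}\,\cos\Big[(n+\tfrac12)\varphi-\frac\pi4\Big]+O(n^{-3/2}).$$

Summing over $k$ with the Legendre generating function gives, for fixed $|h|<h_f$,

$$\mu_\ell=\frac{\sqrt2\;r^\ell\,[\cos\theta_\ell+O(1/\ell)]}{I_0\sqrt{\pi\ell\,(1-r^2)\,|1-a^2|\sin\varphi}},\qquad \theta_\ell=(\ell+\tfrac12)\varphi-\frac\pi4-\frac12\arg(1-a^2).\tag{15}$$

The Schmidt gap thus has the rate and wave number found in Ref. [4] for the parity string. Its amplitude and phase depend on $\gamma$, so the collapse observed in Ref. [3] can only be approximate at fixed $h/h_f$.

The collapse becomes exact near $h_f$. The Mehler–Heine limit $P_n(\cos(y/n))\to J_0(y)$ [13] and dominated convergence give

$$\lim_{\ell\to\infty}\frac{\Delta_\ell\big(h_f\cos(y/\ell)\big)}{\Delta_\ell(h_f)}=J_0(y),\tag{16}$$

locally uniformly in $y$, for every $\gamma$. In particular, the last crossing is at

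$$h_{\ell,\ell}=h_f\,[1-j_0^2/(2\ell^2)+o(\ell^{-2})],$$

where $j_0$ is the first positive zero of the Bessel function $J_0$.

**Order parameter.** Reference [3] defines

$$\Gamma=-\sum_{\ell\ge1}\min[S_\infty(\ell+1)-S_\infty(\ell),0]$$

and states that it is nonzero at all fields below $h_f$. This statement needs a correction.

**Corollary.**

1. *$\Gamma=0$ for $|h|\ge h_f$.*
2. *For each $\gamma$, $\Gamma>0$ at all but finitely many points of any compact subinterval of $(-h_f,h_f)$.*
3. *$\Gamma=0$ at $h=h_f/2$ for all $\gamma$ sufficiently close to $1$.*

*Proof.* Part 1 follows from Theorem 1.

For part 2, Eqs. (13) and (15) show that $S_\infty(\ell+1)-S_\infty(\ell)$ is a positive multiple of

$$|\cos\theta_\ell|-r|\cos\theta_{\ell+1}|+o(1).$$

If $|\cos\theta_\ell|\le\frac r4\sin\varphi$, then $|\cos\theta_{\ell+1}|\ge\frac12\sin\varphi$, and the increment is negative for large $\ell$. This occurs infinitely often unless $\varphi/\pi$ is rational with denominator less than $2\pi/(r\sin\varphi)$. A compact subinterval contains only finitely many such points.

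For part 3, use

$$P_\ell(\tfrac12)=\sum_{k=0}^\ell\binom{\ell+k}{2k}\binom{2k}k\Big(-\frac14\Big)^k .$$

The exponent of $2$ in $\binom{2k}k$ is the binary digit sum of $k$. The last term therefore has strictly smallest $2$-adic valuation, and $P_\ell(\frac12)\ne0$.

At $\varphi=\pi/3$, the cosine in Laplace's formula is $\cos[(4\ell-1)\pi/12]$, which is bounded away from zero. Hence $c\le\sqrt\ell\,|P_\ell(\frac12)|\le c'$ for all $\ell\ge1$, with $c>0$. The uniform version of (13) gives

$$S_\infty(\ell+1)-S_\infty(\ell)\ge r^\ell\ell^{-1/2}[c-O(r)]>0$$

for every $\ell\ge1$, once $r$ is small. ∎

The density of sign changes in the sequence $(\Delta_\ell)$ has no such exceptions. It vanishes for $h\ge h_f$ by Theorem 1. For $|h|<h_f$ it equals $\pi^{-1}\arccos(h/h_f)$ by (15). Terms with a nearly vanishing cosine do not affect this count, because their two neighbors have opposite signs.

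## V. Crossings in non-integrable models

On a ring of $N>2\ell$ sites consider

$$H_{xyz}=-\frac12\sum_i\big[\sigma^x_i\sigma^x_{i+1}+J_y\sigma^y_i\sigma^y_{i+1}-J_z\sigma^z_i\sigma^z_{i+1}\big]-h\sum_i\sigma_i^z .$$

A factorizing field $h_f=\sqrt{(1+J_z)(J_y+J_z)}$ exists when $J_y+J_z\ge0$ [3]. We approach the Ising point along

$$J_y+J_z=\eta r^2,\qquad J_z=\beta r^2,\qquad h=xr,$$

with $\eta=\pm1$ and arbitrary real $\beta$. Define $\Delta_\ell$ as before, in the lowest even state.

**Theorem 4.** *For fixed $N$, $\ell$ and $\beta$, locally uniformly in $x$,*

$$\Delta_\ell=r^\ell[q_\ell(x)+O(r)],\qquad\sum_{\ell\ge0} q_\ell z^\ell=(1-2xz+\eta z^2)^{-1/2}.$$

*For $\eta=1$ and small $r$, any fixed window $|x|\le x_0$ with $x_0>1$ contains exactly $\ell$ zeros. They are simple and lie in $(-h_f,h_f)$. For $\eta=-1$ and small $r$, any fixed compact subset of $x>0$ contains none.*

*Proof.* Label the $\sigma^x$ basis by the set $C$ of reversed spins. The lowest even state is nondegenerate at $r=0$, so its amplitudes $\psi(C)=\psi(C^c)$ are analytic in $(r,x)$. Normalize $\psi(\emptyset)=1$. A perturbation of order $r^k$ reverses $k$ spins, so

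$$\psi(C)=O(r^{\min(|C|,N-|C|)}).\tag{17}$$

For $|C|\le\ell$, let $u(C)$ be the coefficient of $r^{|C|}$. Reversing two adjacent parallel spins has matrix element $\eta r^2$ in $2H_{xyz}$. If $C$ consists of $m\ge1$ intervals, the eigenvalue equation at order $r^{|C|}$ reads

$$4m\,u(C)=2x\sum_{j\in C}u(C\setminus\{j\})-\eta\sum_{\{j,j+1\}\subset C}u(C\setminus\{j,j+1\}).$$

Its unique solution is the product of one factor $u_k$ for each interval of length $k$, where $f=1+\sum_{k\ge1}u_kz^k$ solves $4(f-1)=(2xz-\eta z^2)f^2$. Thus

$$f=\frac2{1+\sqrt{1-2xz+\eta z^2}}.\tag{18}$$

Let $W$ be the block. For $C,C'\subset W$, Eq. (17) and $N>2\ell$ give

$$\rho_\ell(C,C')=O\big(r^{\min(|C|+|C'|,\;2\ell-|C|-|C'|)}\big).\tag{19}$$

For proper nonempty $C\subset W$, the leading terms are

$$\rho_\ell(\emptyset,C)\simeq\tfrac12u(C)r^{|C|},\qquad\rho_\ell(C,W)\simeq\tfrac12u(W\setminus C)r^{\ell-|C|},\qquad\rho_\ell(\emptyset,W)\simeq u(W)r^\ell .$$

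The two largest eigenvalues $\lambda_\pm$ tend to $\frac12$. Eliminate the proper nonempty subsets by a Schur complement. Block parity exchanges $\emptyset$ and $W$, so

$$\lambda_\pm=d(\lambda_\pm)\pm e(\lambda_\pm),$$

where $d$ and $e$ are the effective diagonal and off-diagonal entries, and $d'=O(r^2)$.

The entry $e$ is a sum over paths from $\emptyset$ to $W$. By (19), a step between two proper nonempty subsets has order at least $\big||C|-|C'|\big|+2$. Only paths with at most one intermediate subset therefore contribute at order $r^\ell$, and

$$\lambda_+-\lambda_-=r^\ell\sum_{C\subset W}u(C)\,u(W\setminus C)+O(r^{\ell+1}).$$

The sum runs over decompositions of $W$ into alternating intervals. Its generating function is $1+2(f-1)/(2-f)$, which equals $(1-2xz+\eta z^2)^{-1/2}$ by (18).

For $\eta=1$ we have $q_\ell=P_\ell$ and $h/h_f=x[1+O(r^2)]$. Analyticity of $r^{-\ell}\Delta_\ell$ then gives the count. For $\eta=-1$, the polynomial $q_\ell$ is nonzero and has nonnegative coefficients, so it is positive for $x>0$. ∎

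## VI. Discussion and outlook

In the anisotropic $XY$ chain, the block parities form a Sturm sequence in the transverse field. Each added spin creates exactly one more crossing of the two leading Schmidt values. By (16), $h_f$ is the supremum of all these crossings. Above it, reflection positivity forces monotonic scaling from the smallest blocks onwards. Below it, the Schmidt gap always oscillates in sign, although the damping can be strong enough to leave $S_\infty$ monotonic.

Two extensions are not proved here. Theorem 1 does not cover non-integer Rényi orders. Theorem 4 holds near the Ising point, with a threshold that may depend on $N$ and $\ell$. We conjecture that the exact count and the Bessel law (16) persist in the infinite anisotropic $XYZ$ chain whenever a positive factorizing field exists.
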